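\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern, mathtools, amssymb}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ov}{\mathsf{Ov}}
\newcommand{\ul}{\underline}
\newcommand{\diff}{\,\mathrm{d}}
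\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[Semi-infinite polymers in the KPZ line ensemble]{Busemann functions and semi-infinite polymers\\ in the KPZ line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study directed polymers across the KPZ line ensemble at a fixed time.

We prove Wu's conjecture that the increments of the KPZ sheet are the Busemann functions of the KPZ line ensemble. The limits hold when both objects are built from the same white noise, simultaneously for all directions and endpoints.

The main estimate concerns the free energy across $k$ lines over a fixed interval. We determine it up to a vanishing error and show that its fluctuations are Gaussian, of order $k^{-1/4}$.

Finally, we classify all semi-infinite polymer measures. Almost surely, every direction carries exactly one, its jump times satisfy a quenched central limit theorem, and every other semi-infinite polymer measure is a mixture of these.
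\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

The equation $\partial_t h=\frac12\partial_y^2h+\frac12(\partial_yh)^2+\xi$, with $\xi$ a space-time white noise, goes back to the 1986 work of Kardar, Parisi and Zhang \cite{KPZ} on random interfaces. Its solutions are the logarithms of solutions of the stochastic heat equation $\partial_tZ=\frac12\partial_y^2Z+Z\xi$. Fix $T>0$, and let $Z(x,y)$ be the solution of the latter at time $T$ and position $y$, started from a unit mass at $x$. The function $\cH=\log Z$ is the \textbf{KPZ sheet}. The profile $\cH(0,\cdot)$ is the first of an infinite sequence of random curves $\cX=(\cX_1,\cX_2,\ldots)$, the \textbf{KPZ line ensemble} of O'Connell and Warren \cite{OW} and Corwin and Hammond \cite{CH}. These two objects are the positive temperature counterparts of the Airy sheet and the Airy line ensemble.

At zero temperature the sheet can be read off from the line ensemble. Indeed, Dauvergne, Ortmann and Vir\'ag \cite{DOV} defined the Airy sheet by requiring its increments to be Busemann functions, that is, limits of differences of last passage values from a point receding into the Airy line ensemble. This description underlies their construction of the directed landscape, as well as later work on Brownian regularity \cite{SV} and on semi-infinite geodesics \cite{TS}.

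At positive temperature, last passage values are replaced by the free energies $\cX[(z,k)\to(y,1)]$ of polymers from position $z$ on line $k$ to position $y$ on line $1$, see \eqref{eq: free energy}. In her proof that the KPZ equation converges to the directed landscape, Wu \cite{Wu23} conjectured that $\cH$ and $\cX$ can be coupled so that almost surely, for all $x>0$ and $y,y'\in\R$,
\begin{equation}\label{eq: conjecture}
\lim_{k\to\infty}\Big(\cX[(-kT/x,k)\to(y',1)]-\cX[(-kT/x,k)\to(y,1)]\Big)=\cH(x,y')-\cH(x,y)\,.
\end{equation}
She also showed that the conjecture would follow from the estimate
\begin{equation}\label{eq: wu estimate}
\cX[(0,k+1)\to(x,1)]=k\log x-\log k!+o(k)\,,
\end{equation}
with summable error probabilities. To our knowledge, both statements have remained open.

In this paper we prove \eqref{eq: conjecture}, replace \eqref{eq: wu estimate} by a limit theorem at the true scale of fluctuations, and describe all semi-infinite polymers in the KPZ line ensemble.

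\subsection{Main results}

\noindent\emph{Asymptotics of the free energy.} Theorem \ref{thm: free energy} states that for every $x>0$,
\[
k^{1/4}\Big(\cX[(0,k+1)\to(x,1)]-k\log x+\log k!-\frac x2+\frac{x^2}{2T}\Big)\overset{d}{\longrightarrow}N\Big(0,\frac{\sqrt\pi}{2}\,x\Big)\,,
\]
and that the left hand side is bounded in every $L^p$. Thus the error in \eqref{eq: wu estimate} converges to an explicit constant.

\noindent\emph{Semi-infinite polymers.} For each $x>0$ and $y\in\R$ we construct a semi-infinite polymer measure $Q^x_y$ ending at $(y,1)$. Let $\tau_k$ be the time of the jump from line $k+1$ to line $k$. By Theorem \ref{thm: clt}, in almost every environment and for all $x,y$,
\[
\frac{\tau_k+kT/x}{\sqrt k}\overset{d}{\longrightarrow}N\Big(0,\frac{T^2}{x^2}\Big)\qquad\text{under }Q^x_y\,.
\]
Corollary \ref{cor: line to point} then expresses the values $\cH(x,y)$ themselves as limits of line-to-point free energies.

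\noindent\emph{Busemann limits.} Theorem \ref{thm: busemann} proves \eqref{eq: conjecture} with $\cH$ and $\cX$ built from the same noise. The points $-kT/x$ may be replaced by any sequence asymptotic to them, and the endpoints may lie on any lines.

\noindent\emph{Classification.} Theorem \ref{thm: actions} identifies the non-negative solutions of the polymer recursion in $\cX$. Their top lines are exactly the finite functions
\[
y\longmapsto\int_{[0,\infty)}Z(x,y)\,\mu(\mathrm{d}x)\,,
\]
that is, the solutions of the stochastic heat equation started from a measure on the half-line. In Corollary \ref{cor: gibbs} we deduce that every semi-infinite polymer measure ending at $(y,1)$ is a unique mixture of the $Q^x_y$. In particular, there are no exceptional directions.

\subsection{Related work}

Our strategy is taken from the zero temperature study of Tassopoulos and Sarkar \cite{TS}. They identify the law of a Busemann function at depth $k$ with that of a last passage value across $k$ lines \cite[Theorem 6.11]{TS}. They bound such values by comparison with independent Brownian motions \cite[Lemma 3.13]{TS}, and they locate geodesics by comparing nearby directions \cite[Lemma 7.4]{TS}. The identity originates in \cite[Lemma 6.2]{DOV}, and Wu \cite{Wu23} found its analogue for the O'Connell--Yor polymer. The comparison rests on the log-concavity observed by Wu \cite{Wu24}, and is also used in \cite{DS26b}. It is one-sided. The additional ingredient here is a matching lower bound, Lemma \ref{lemma: laplace}, which shows that at positive temperature the comparison becomes exact as $k\to\infty$.

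Dauvergne and Syed \cite{DS26b} recently wrote the KPZ sheet on a quadrant as a series of partition functions across the KPZ line ensemble. Their `down-the-middle' coupling is different from the one in \eqref{eq: conjecture}. We follow them in working directly in the continuum with the Desnanot--Jacobi identity; for smooth potentials, identities of this type are in \cite{OW}. The formula \eqref{eq: mean gap} below, which we rederive, is from their paper \cite{DS26a}.

Theorem \ref{thm: actions} is the positive temperature version of the classification of actions in the Airy line ensemble by Vir\'ag and Wu \cite{VW}. Without noise it reduces to Bernstein's theorem on absolutely monotone functions, and its proof is modelled on the Post--Widder inversion formula \cite{Wid}. The absence of exceptional directions contrasts with the Airy line ensemble, where they are dense \cite[Section 8]{TS}. For Gibbs measures of planar lattice polymers, see \cite{JR}.

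\subsection{Organisation}
Sections \ref{sec: notation} and \ref{sec: prelim} contain conventions and the results we quote. The free energy is analysed in Section \ref{sec: free energy}. In Section \ref{sec: profiles} we write down the candidate Busemann profiles and estimate them uniformly in the depth. All later arguments are deterministic. Section \ref{sec: polymers} constructs the semi-infinite polymers, Section \ref{sec: busemann} proves \eqref{eq: conjecture}, and Section \ref{sec: classification} gives the classification.

\section{Notation}\label{sec: notation}

The time $T>0$ is fixed throughout. Constants $C$ may depend on $T$ and on their subscripts, and may differ between occurrences. We write $\PP$ and $\EE$ for the law of the noise and its expectation, and $\|\cdot\|_p$ for the norm in $L^p(\PP)$. The norm in $L^p(\R)$ is $|\cdot|_p$. For sequences of functions $v=(v_j)_{j\ge1}$ and $w=(w_j)_{j\ge1}$ we set $\langle v,w\rangle=\sum_j\int v_jw_j$ and $|v|^2=\langle v,v\rangle$.

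Vectors are underlined, $x^{[n]}$ is the vector of $n$ copies of $x$, and $\Delta(\ul x)=\prod_{i<j}(x_j-x_i)$. Brownian motions and bridges have rate one.

\section{Preliminaries}\label{sec: prelim}

In this section we define the polymer model and collect the known properties of the KPZ sheet and line ensemble on which the paper relies.

\subsection{Polymers across line ensembles}
Let $A=(A_j)_{j\ge1}$ be continuous functions on $\R$, and let $z<y$ and $\ell\le m$. A \emph{path} from $(z,m)$ to $(y,\ell)$ is given by times $z=t_m<t_{m-1}<\dots<t_{\ell}<t_{\ell-1}=y$. It occupies line $j$ during $(t_j,t_{j-1}]$. The \emph{free energy} is
\begin{equation}\label{eq: free energy}
A[(z,m)\to(y,\ell)]:=\log\int\exp\Big(\sum_{j=\ell}^m\big(A_j(t_{j-1})-A_j(t_j)\big)\Big)\diff t_\ell\cdots\diff t_{m-1}\,,
\end{equation}
with no integration if $\ell=m$. Regrouping the sum gives
\begin{equation}\label{eq: gap form}
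\exp\Big(A_m(z)+A[(z,m)\to(y,\ell)]-A_\ell(y)\Big)=\int\prod_{j=\ell}^{m-1}\e^{A_{j+1}(t_j)-A_j(t_j)}\diff t_\ell\cdots\diff t_{m-1}\,.
\end{equation}

\subsection{The KPZ sheet and the KPZ line ensemble}
Set $M_0=1$, and for $\ul x,\ul y\in\R^n$ with distinct coordinates let
\[
M_n(\ul x;\ul y):=\frac{\det[Z(x_i,y_j)]_{i,j=1}^n}{\Delta(\ul x)\Delta(\ul y)}\,.
\]
This function is symmetric in $\ul x$ and in $\ul y$.

\begin{theorem}[Lun and Warren \cite{LW}]\label{thm: LW}
Almost surely, every $M_n$ extends to a continuous function on $\R^n\times\R^n$, and $M_n(x^{[n]};y^{[n]})>0$ for all $x,y\in\R$.
\end{theorem}

Up to constant factors, these diagonal values are the partition functions of \cite{OW}. Define
\begin{equation}\label{eq: def U}
\cU_n(x,y):=\log\frac{(n-1)!^2\,M_n(x^{[n]};y^{[n]})}{M_{n-1}(x^{[n-1]};y^{[n-1]})}\,,\qquad \cX_n(y):=\cU_n(0,y)\,,\qquad \cX^{*y}_n(x):=\cU_n(x,y)\,.
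\end{equation}
Then $\cU_1=\cH$ and $\cX$ is the KPZ line ensemble. We call $\cX^{*y}$ the \emph{dual ensemble} at $y$. Other normalisations in the literature add a constant to each line, which does not change \eqref{eq: free energy}. We also put
\[
a_j(y):=\e^{\cX_{j+1}(y)-\cX_j(y)}\,,\qquad \cR_n(y):=\cX_n(y)+\frac{y^2}{2T}\,,\qquad \cR_n^{*y}(x):=\cX_n^{*y}(x)+\frac{(x-y)^2}{2T}\,.
\]

\begin{lemma}\label{lemma: symmetry}
The ensemble $\cR$ is stationary, and $\cR^{*y}\overset d=\cR$ for every $y\in\R$.
\end{lemma}

\begin{proof}
The law of $Z(x,y)\e^{(x-y)^2/2T}$ is invariant under translations of $\R^2$ and under exchange of the two variables \cite{AKQ,AJRS}. Hence, with $c=s-t$, the field $Z(x+s,y+t)\e^{c(x-y)/T+c^2/2T}$ has the law of $Z$. The exponential is a function of $x$ times a function of $y$, so it factors out of the determinants. It follows that the law of $(\cU_n(x,y)+(x-y)^2/2T)_{n\ge1}$ has the same two invariances.
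\end{proof}

Nica \cite{Nica} proved that $\cX$ agrees in law, up to additive constants, with the ensemble that Corwin and Hammond \cite{CH} obtained from the O'Connell--Yor polymer. This gives the following Gibbs property.

\begin{theorem}[\cite{CH,Nica}]\label{thm: gibbs}
There are constants $c_j>0$ such that the following holds for all $m\in\N$ and $L>0$. Given $\cX$ outside $\{1,\ldots,m\}\times(-L,L)$, the lines $\cX_1,\ldots,\cX_m$ on $[-L,L]$ are independent Brownian bridges reweighted by $\exp(-\sum_{j=1}^m\int_{-L}^Lc_ja_j)$.
\end{theorem}

The values of the $c_j$ will play no role.

\subsection{Log-concavity}
Fix $m\in\N$ and a mesh $s_0<\dots<s_r$. Let $\Xi\in\R^{mr}$ be the vector of normalised increments $(\cR_j(s_i)-\cR_j(s_{i-1}))/\sqrt{s_i-s_{i-1}}$, where $1\le j\le m$ and $1\le i\le r$. The next lemma is due to Wu \cite{Wu24}. We recall the argument, to obtain it in the form we need.

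\begin{lemma}\label{lemma: contraction}
There is a $1$-Lipschitz map $\Psi:\R^{mr}\to\R^{mr}$ such that $\Xi\overset d=\Psi(G)$, where $G$ is a standard Gaussian vector.
\end{lemma}

\begin{proof}
The laws of this form are closed under translations. They are also closed under weak limits: if $\Psi_n(G)$ is tight then $\Psi_n(0)$ is bounded, and the Arzel\`a--Ascoli theorem applies. By Caffarelli's theorem \cite{Caf}, they include every law with a positive log-concave density with respect to $G$.

By \cite{CH,Nica}, $\cX$ is a limit in finite-dimensional distributions of the $N$-line O'Connell--Yor ensembles, shifted in time and by deterministic affine functions. By \cite{OC}, the $N$-line ensemble is itself the limit, as the starting point goes to infinity, of a Brownian motion $B$ in $\R^N$ reweighted on $[0,t]$ by
\[
\frac{\psi_0(B(t))}{\psi_0(B(0))}\exp\Big(-\sum_{j<N}\int_0^t\e^{B_{j+1}-B_j}\Big)\,.
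\]
Here $\psi_0$ is the Whittaker function, which is log-concave by Givental's integral formula and Pr\'ekopa's theorem. The weight is therefore a log-concave function of the path. By Pr\'ekopa's theorem again, so is its conditional expectation given finitely many increments.
\end{proof}

We will combine this with two classical facts \cite{Led,Pis}. If $F$ is $L$-Lipschitz, then $\EE\e^{F(G)-\EE F(G)}\le\e^{L^2/2}$. If $F$ is locally Lipschitz and $p\ge2$, then
\begin{equation}\label{eq: pisier}
\|F(G)-\EE F(G)\|_p\le C_p\big\||\nabla F(G)|\big\|_p\,.
\end{equation}

\section{The free energy across the KPZ line ensemble}\label{sec: free energy}

In this section we show that a polymer which crosses many lines in bounded time sees essentially independent Brownian motions. For $k\ge0$ and $x>0$, let
\begin{equation}\label{eq: def eta}
\eta_k(x):=\cR[(0,k+1)\to(x,1)]-\log\frac{x^k}{k!}-\frac x2=\cX[(0,k+1)\to(x,1)]-\log\frac{x^k}{k!}-\frac x2+\frac{x^2}{2T}\,.
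\end{equation}

\begin{theorem}\label{thm: free energy}
For all $p\ge2$, $b>0$, $x\in(0,b]$ and $k\ge0$,
\begin{equation}\label{eq: eta moments}
\|\eta_k(x)\|_p\le C_{p,b}(k+1)^{-1/4}\,.
\end{equation}
Moreover, for fixed $x>0$, the variables $k^{1/4}\eta_k(x)$ converge in law to $N(0,x\sqrt\pi/2)$.
\end{theorem}

The proof needs three lemmas, the first of which concerns linear functionals of the ensemble.

\subsection{A two-sided Brownian comparison}
Let $\mathcal V$ be the space of sequences $v=(v_j)_{j\ge1}$ of compactly supported functions of bounded variation, only finitely many of them non-zero. For $v\in\mathcal V$ set $\cR(v):=\sum_j\int v_j\diff\cR_j$, in the Riemann--Stieltjes sense. For $\delta>0$ define
\[
\cE_\delta(v):=\frac1{2\delta}\sum_j|v_j|_1^2+\frac{\delta}{2T}\sum_jj\,\beta_j^2\,\e^{\beta_j}\,,\qquad\text{where }\beta_j:=|v_{j+1}-v_j|_1\,.
\]

\begin{lemma}\label{lemma: laplace}
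For all $v\in\mathcal V$ and $\delta>0$, we have $\EE\cR(v)=0$ and
\begin{equation}\label{eq: laplace}
\tfrac12|v|^2-\cE_\delta(v)\le\log\EE\e^{\cR(v)}\le\tfrac12|v|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
\underline{Upper bound}: Suppose first that the $v_j$ are step functions. By Lemma \ref{lemma: contraction}, $\cR(v)$ has the law of a $|v|$-Lipschitz function of a standard Gaussian vector. It is centred, because each increment of $\cR_j$ is an integrable difference of two variables with the same law. Gaussian concentration gives the upper bound. It extends to all $v\in\mathcal V$ by Riemann--Stieltjes sums and Fatou's lemma. Applying it to $\theta v$ for small $\theta$ of both signs gives $\EE\cR(v)=0$.

\underline{Lower bound}: Let $h=(h_j)$ be compactly supported Lipschitz functions with $h'\in\mathcal V$, and put $d_j=h_{j+1}-h_j$. Apply Theorem \ref{thm: gibbs} on a box containing the support of $h$, and shift the bridges by $h$. The Cameron--Martin formula gives, for measurable $F\ge0$,
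\[
\EE F(\cR)=\EE\Big[F(\cR+h)\exp\Big(-\sum_j\int h_j'\diff\cX_j-\tfrac12|h'|^2-\sum_j\int c_ja_j(\e^{d_j}-1)\Big)\Big]\,.
\]
Integration by parts and then summation by parts give
\[
\sum_j\int h_j'\diff\cX_j=\cR(h')+\frac1T\sum_j\int h_j=\cR(h')-\sum_j\frac jT\int d_j\,.
\]
With $F=\e^{\cR(v)}$ we obtain
\begin{equation}\label{eq: shift}
\EE\e^{\cR(v)}=\e^{(|v|^2-|v-h'|^2)/2}\;\EE\exp\Big(\cR(v-h')-\sum_j\int\Big[c_ja_j(\e^{d_j}-1)-\frac jTd_j\Big]\Big)\,.
\end{equation}

We use \eqref{eq: shift} twice. First fix $j$ and a smooth compactly supported $\varphi\ge0$. For small $|\theta|$ take $h_1=\dots=h_j=-\log(1-\theta\varphi)$, all other $h_i$ zero, and $v=h'$. Together with the upper bound, \eqref{eq: shift} gives
\[
\EE\exp\Big(\theta\int\varphi\,c_ja_j\Big)\le\exp\Big(-\frac jT\int\log(1-\theta\varphi)\Big)=\exp\Big(\theta\frac jT\int\varphi+O(\theta^2)\Big)\,.
\]
Apply Jensen's inequality and let $\theta\to0$ from both sides. As $a_j$ is stationary, this yields
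\begin{equation}\label{eq: mean gap}
\EE[c_ja_j(t)]=j/T\,,\qquad t\in\R\,.
\end{equation}
Now let $v$ and $h$ be arbitrary. By \eqref{eq: mean gap}, Jensen's inequality in \eqref{eq: shift} gives
\[
\log\EE\e^{\cR(v)}\ge\tfrac12|v|^2-\tfrac12|v-h'|^2-\sum_j\frac jT\int(\e^{d_j}-1-d_j)\,.
\]
Choose $h_j=v_j*\chi$ with $\chi(t)=(1-t/\delta)\mathbf 1_{[0,\delta]}(t)$. Then $v_j-h_j'=\delta^{-1}v_j*\mathbf 1_{[0,\delta]}$ and $d_j=(v_{j+1}-v_j)*\chi$. By Young's inequality, $|v_j-h_j'|_2^2\le|v_j|_1^2/\delta$, $|d_j|_2^2\le\delta\beta_j^2$ and $|d_j|_\infty\le\beta_j$. Since $\e^d-1-d\le\frac12d^2\e^{|d|}$, the lower bound follows.
\end{proof}

\subsection{Overlap of uniform paths}
For the rest of the section, fix $x\in(0,b]$ and put $n=k+1$. Let $\gamma,\gamma'$ be independent paths from $(0,n)$ to $(x,1)$, each having $k$ independent uniform points of $(0,x)$ as its jump times. We write $\bE$ for the average over $\gamma,\gamma'$. Let $v^\gamma_j$ be the indicator of the interval that $\gamma$ spends on line $j$, and set
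\[
H:=\cR(v^\gamma)\,,\qquad H':=\cR(v^{\gamma'})\,,\qquad \Ov:=\langle v^\gamma,v^{\gamma'}\rangle\,.
\]
The \emph{overlap} $\Ov$ is the time that the two paths spend on the same line. We have $|v^\gamma|^2=x$ and
\[
W:=\e^{\eta_k(x)}=\bE\,\e^{H-x/2}\,.
\]
Let $b_{m,k}(s)=\binom kms^m(1-s)^{k-m}$. The mean $\bar v:=\bE v^\gamma$ is given on $(0,x]$ by $\bar v_j(t)=b_{j-1,k}(1-t/x)$.

\begin{lemma}\label{lemma: overlap}
We have $\bE\,\Ov=|\bar v|^2\sim x\sqrt\pi/(2\sqrt k)$ as $k\to\infty$, and $\bE\,\Ov^2\le2x^2/n$ for all $k\ge0$.
\end{lemma}

\begin{proof}
By the beta integral, $\bE\,\Ov=|\bar v|^2=x\omega_k$, where
\[
\omega_k:=\sum_{m=0}^k\int_0^1b_{m,k}^2=\frac{k!^2}{(2k+1)!}\sum_{m=0}^k\binom{2m}m\binom{2k-2m}{k-m}=\frac{4^kk!^2}{(2k+1)!}\,.
\]
Stirling's formula gives the first claim. Since $\omega_{k+1}/\omega_k=(2k+2)/(2k+3)$, induction gives $\omega_k\le(k+1)^{-1/2}$. Given that both paths are on line $m+1$ at time $x(1-s)$, their mean overlap after that time is $xs\,\omega_m$. Hence
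\[
\bE\,\Ov^2=2x^2\sum_{m=0}^k\omega_m\int_0^1s\,b_{m,k}(s)^2\diff s=2x^2\sum_{m=0}^k\omega_m\frac{2m+1}{2k+2}\int_0^1b_{m,k}^2\le\frac{2x^2\omega_k}{\sqrt n}\le\frac{2x^2}n\,.\qedhere
\]
\end{proof}

The overlap controls fluctuations through the following inequality.

\begin{lemma}\label{lemma: poincare}
Let $\psi\in C^1(\R)$ satisfy $|\psi(s)|+|\psi'(s)|\le C\e^{|s|}$, and put $F=\bE\,\psi(H)$. Then for $p\ge2$,
\[
\|F-\EE F\|_p^2\le C_p\big\|\bE[\psi'(H)\psi'(H')\Ov]\big\|_{p/2}\,,
\]
and the variable inside the last norm is non-negative.
\end{lemma}

\begin{proof}
Round all jump times down to a mesh of $[0,x]$. Then $F$ is a $C^1$ function of the vector $\Xi$, with $|\nabla F|^2=\bE[\psi'(H)\psi'(H')\Ov]$. Since $|\nabla(F\circ\Psi)|\le|\nabla F|\circ\Psi$, the claim for the rounded paths follows from Lemma \ref{lemma: contraction} and \eqref{eq: pisier}. As the mesh size tends to zero, $F$ and $|\nabla F|^2$ converge almost surely to their unrounded versions, by continuity of $\cR$. Both are bounded in every $L^q(\PP)$ by \eqref{eq: laplace}, so the norms converge too.
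\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: free energy}]
Let $l_j=|v_j^\gamma|_1$ and $\cE(\gamma):=\cE_{n^{-1/2}}(v^\gamma)$. Here $\beta_j=l_j+l_{j+1}\le x$, so $\cE(\gamma)\le C_b\sqrt n\sum_{j\le n}l_j^2$. Each $l_j$ is a uniform spacing, so $\bE\,l_j^4\le24x^4/n^4$. Minkowski's inequality and Lemma \ref{lemma: laplace} now give
\begin{equation}\label{eq: annealed}
\bE\,\cE(\gamma)^2\le C_b/n\,,\qquad 1-\cE(\gamma)\le\EE\e^{H-x/2}\le1\,,\qquad\EE\e^{H+H'-x}\le\e^{\Ov}\,.
\end{equation}
In particular $|\EE W-1|\le C_bn^{-1/2}$.

\underline{Moments}: By Lemma \ref{lemma: poincare} with $\psi(s)=\e^{s-x/2}$, Minkowski's inequality, \eqref{eq: laplace} and Lemma \ref{lemma: overlap},
\[
\|W-\EE W\|_p^2\le C_p\,\bE\big[\Ov\,\|\e^{H+H'-x}\|_{p/2}\big]\le C_{p,b}\,n^{-1/2}\,.
\]
Thus $\|W-1\|_p\le C_{p,b}n^{-1/4}$. By Jensen's inequality, $\EE W^{-p}\le\bE\,\EE\e^{-p(H-x/2)}\le C_{p,b}$. Since $|\log W|\le|W-1|(1+W^{-1})$, the Cauchy--Schwarz inequality gives \eqref{eq: eta moments}.

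\underline{Linearisation}: Take $p=2$ and $\psi(s)=\e^{s-x/2}-s$ in Lemma \ref{lemma: poincare}. As $\bE H=\cR(\bar v)$, we get from \eqref{eq: annealed} and Lemma \ref{lemma: overlap} that
\begin{align*}
\operatorname{Var}\big(W-\cR(\bar v)\big)&\le C\,\bE\Big[\Ov\cdot\EE\big[(\e^{H-x/2}-1)(\e^{H'-x/2}-1)\big]\Big]\\
&\le C\,\bE\Big[\Ov\big(\e^{\Ov}-1+\cE(\gamma)+\cE(\gamma')\big)\Big]\le C_b/n\,.
\end{align*}
Therefore
\begin{equation}\label{eq: linearisation}
\|W-1-\cR(\bar v)\|_2\le C_bn^{-1/2}\,.
\end{equation}

\underline{The linear term}: Fix $\theta\in\R$ and let $v=\theta k^{1/4}\bar v$. For $1\le j\le n$ we have $|\bar v_j|_1=x/n$. Moreover $b_{j,n}'=n(b_{j-1,k}-b_{j,k})$ and $b_{j,n}$ is unimodal, so by Stirling's formula
\[
|\bar v_{j+1}-\bar v_j|_1\le\frac{2x}n\max_{[0,1]} b_{j,n}\le\frac{Cx}{n}\big(1+\min\{j,n-j\}\big)^{-1/2}\,.
\]
It follows that $\cE_1(v)\le C_{\theta,b}\,n^{-1/2}\log(n+1)\to0$. Lemmas \ref{lemma: laplace} and \ref{lemma: overlap} give $\log\EE\e^{\cR(v)}\to\theta^2x\sqrt\pi/4$. So $k^{1/4}\cR(\bar v)$ converges in law to $N(0,x\sqrt\pi/2)$. By \eqref{eq: linearisation} the same holds for $k^{1/4}(W-1)$, and hence for $k^{1/4}\log W$.
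\end{proof}

\section{Busemann profiles}\label{sec: profiles}

We now introduce the functions that will turn out to be the Busemann limits, and transfer Theorem \ref{thm: free energy} to them. For $k\ge0$, $x\ge0$ and $y\in\R$, let
\[
f_k(x,y):=\frac{x^k}{k!}\,\frac{M_{k+1}(0^{[k]},x;y^{[k+1]})}{M_{k+1}(0^{[k+1]};y^{[k+1]})}\,.
\]
These functions are continuous, and $f_0(x,y)=Z(x,y)/Z(0,y)$. At $x=0$ we have $f_0=1$ and $f_k=0$ for $k\ge1$. The next proposition says that they solve the polymer recursion in $\cX$ as functions of $y$, and are partition functions of finite depth in the dual ensemble as functions of $x$.

\begin{proposition}\label{prop: identities}
Almost surely, for all $x>0$ and $y\in\R$,
\begin{align}
\partial_yf_{k-1}(x,y)&=a_k(y)f_k(x,y)\,,&&k\ge1\,,\label{eq: recursion}\\
f_k(x,y)&=\exp\big(\cX^{*y}[(0,k+1)\to(x,1)]\big)\,,&&k\ge0\,.\label{eq: duality}
\end{align}
\end{proposition}

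\begin{proof}
The case $k=0$ of \eqref{eq: duality} is immediate, so let $k\ge1$. By \eqref{eq: def U},
\begin{equation}\label{eq: gap M}
\e^{\cU_{k+1}(w,y)-\cU_k(w,y)}=k^2\,\frac{M_{k+1}(w^{[k+1]};y^{[k+1]})\,M_{k-1}(w^{[k-1]};y^{[k-1]})}{M_k(w^{[k]};y^{[k]})^2}\,.
\end{equation}

Let $\ul u\in\R^{k-1}$. Divide the Desnanot--Jacobi identity by the Vandermonde factors and extend it by continuity. This gives
\begin{multline*}
x(q-p)\,M_{k+1}(0^{[k]},x;\ul u,p,q)\,M_{k-1}(0^{[k-1]};\ul u)\\
=M_k(0^{[k]};\ul u,p)\,M_k(0^{[k-1]},x;\ul u,q)-M_k(0^{[k]};\ul u,q)\,M_k(0^{[k-1]},x;\ul u,p)\,.
\end{multline*}
By Theorem \ref{thm: LW}, the symmetric function $F(\ul y):=M_k(0^{[k-1]},x;\ul y)/M_k(0^{[k]};\ul y)$ is defined near the diagonal of $\R^k$. The identity reads
\[
\frac{F(\ul u,q)-F(\ul u,p)}{q-p}=x\,\frac{M_{k+1}(0^{[k]},x;\ul u,p,q)\,M_{k-1}(0^{[k-1]};\ul u)}{M_k(0^{[k]};\ul u,p)\,M_k(0^{[k]};\ul u,q)}\,.
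\]
The right hand side is continuous, so $F$ is $C^1$. By symmetry, the derivative of $y\mapsto F(y^{[k]})$ is $k$ times the right hand side evaluated on the diagonal. Since $f_{k-1}(x,y)=x^{k-1}F(y^{[k]})/(k-1)!$, this and \eqref{eq: gap M} give \eqref{eq: recursion}.

For \eqref{eq: duality}, consider a matrix with $k+1$ columns and with rows labelled by $\ul u,p,q,x$. Write $D$ for its minors using all columns, and $D^\circ$ for those using the first $k$ columns. The three-term Pl\"ucker relation is
\[
D(\ul u,p,x)D^\circ(\ul u,q)-D(\ul u,q,x)D^\circ(\ul u,p)=D(\ul u,p,q)D^\circ(\ul u,x)\,.
\]
(For $k=1$ this is a direct computation, and the general case follows by taking a Schur complement.) Apply it to $Z$, divide by the Vandermonde factors and let all column variables tend to $y$. Omitting these variables from the notation, we get
\[
(x-p)M_{k+1}(\ul u,p,x)M_k(\ul u,q)-(x-q)M_{k+1}(\ul u,q,x)M_k(\ul u,p)=(q-p)M_{k+1}(\ul u,p,q)M_k(\ul u,x)\,.
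\]
So the symmetric function $G_k(\ul w):=k!\prod_{i=1}^k(x-w_i)\cdot M_{k+1}(\ul w,x)/M_k(\ul w)$ satisfies, near the diagonal,
\[
\frac{G_k(\ul u,q)-G_k(\ul u,p)}{q-p}=-k!\prod_{i=1}^{k-1}(x-u_i)\cdot\frac{M_{k+1}(\ul u,p,q)\,M_k(\ul u,x)}{M_k(\ul u,p)\,M_k(\ul u,q)}\,.
\]
Put $g_k(w)=G_k(w^{[k]})$ and $g_0=Z(x,y)$. Differentiating along the diagonal as before gives
\[
g_k'(w)=-\e^{\cU_{k+1}(w,y)-\cU_k(w,y)}g_{k-1}(w)\,,\qquad g_k(x)=0\,,\qquad k\ge1\,.
\]
Integrating $k$ times, we find
\[
g_k(0)=Z(x,y)\int_{0<t_k<\dots<t_1<x}\ \prod_{j=1}^k\e^{\cU_{j+1}(t_j,y)-\cU_j(t_j,y)}\diff\ul t\,.
\]
As $g_k(0)=\e^{\cU_{k+1}(0,y)}f_k(x,y)$, comparison with \eqref{eq: gap form} proves \eqref{eq: duality}.
\end{proof}

In particular $f_k(x,y)>0$ for $x>0$, and $f_k$ increases in $y$. We define the \emph{Busemann profile} in direction $x>0$ by
\begin{equation}\label{eq: def B}
\cB^x(y,\ell):=\cX_\ell(y)+\log f_{\ell-1}(x,y)=\cX_\ell(y)+\cX^{*y}[(0,\ell)\to(x,1)]\,,\qquad (y,\ell)\in\R\times\N\,.
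\end{equation}
On the top line, $\cB^x(y,1)=\cH(x,y)$.

Let $\eta_k(x,y)$ be defined as in \eqref{eq: def eta}, with $\cR^{*y}$ in place of $\cR$. Then \eqref{eq: duality} becomes
\begin{equation}\label{eq: f asymptotic}
f_k(x,y)=\frac{x^k}{k!}\exp\Big(\frac{xy}T+\frac x2-\frac{x^2}{2T}+\eta_k(x,y)\Big)\,.
\end{equation}
Monotonicity in each variable lets us control the error everywhere at once.

\begin{proposition}\label{prop: uniform}
For each compact interval $J\subset(0,\infty)$ there is an almost surely finite random variable $\mathfrak C_J$ such that
\[
|\eta_k(x,y)|\le\mathfrak C_J\,(k+1)^{-1/4}(k+1+|y|)^{1/8}\qquad\text{for all }k\ge0,\ x\in J,\ y\in\R\,.
\]
\end{proposition}

\begin{proof}
Put $n=k+1$ and $Y_k(y)=\sup_{x\in J}|\eta_k(x,y)|$, and first fix $y$. By \eqref{eq: gap form}, the function
\[
x\longmapsto\eta_k(x,y)+k\log x+x/2-\cR_1^{*y}(x)
\]
is non-decreasing. Take a grid of $J$ with at most $C_Jn^2$ points and spacing at most $n^{-2}$, including both endpoints. If $K$ is the H\"older-$\frac13$ seminorm of $\cR_1^{*y}$ on $J$, then
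\[
Y_k(y)\le\max_{x\text{ in the grid}}|\eta_k(x,y)|+C_Jn^{-1}+Kn^{-2/3}\,.
\]
Recall that $\cR^{*y}\overset d=\cR$. By \eqref{eq: laplace} and Kolmogorov's criterion, $K$ has all moments. So \eqref{eq: eta moments} gives $\EE Y_k(y)^p\le C_{p,J}n^{2-p/4}$. With $p=48$,
\[
\EE\sum_{n\ge1}\ \sum_{y\in n^{-1}\Z}\Big(\frac{n^{1/4}Y_k(y)}{(n+|y|)^{1/8}}\Big)^{48}\le C_J\sum_{n\ge1}\ \sum_{y\in n^{-1}\Z}\frac{n^2}{(n+|y|)^6}<\infty\,.
\]
This proves the bound for $y\in n^{-1}\Z$. Finally $\eta_k(x,y)+xy/T$ increases in $y$, by \eqref{eq: f asymptotic}. Passing from $n^{-1}\Z$ to $\R$ therefore costs at most $C_J/n$.
\end{proof}

From now on we work on the event $\Omega_0$ on which Theorem \ref{thm: LW}, Proposition \ref{prop: identities} and Proposition \ref{prop: uniform} (for every $J$) hold, and on which
\begin{equation}\label{eq: omega0}
\int_{-\infty}^0a_j=\infty\quad\text{for all }j\ge1\,,\qquad\inf_{x>0}\frac{f_0(x,y)}{f_0(x,y')}=0\quad\text{for all }y<y'\,.
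\end{equation}
We have $\PP(\Omega_0)=1$. Indeed, the first part of \eqref{eq: omega0} holds because $a_j$ is positive and stationary. For the second, note that $\cH(x,y)+(x-y)^2/2T$ has a law independent of $(x,y)$. So $Z(x,y)/Z(x,y')\to0$ in probability as $x\to\infty$. This settles rational $y<y'$, and the monotonicity of $f_0$ in $y$ does the rest.

\section{Semi-infinite polymers: construction and fluctuations}\label{sec: polymers}

In this section we use the functions $f_k$ to build a semi-infinite polymer in every direction, and we locate its jump times. For $z<y$ set $I_0(z,y)=1$ and
\[
I_k(z,y):=\int_{z<t_k<\dots<t_1<y}\ \prod_{j=1}^ka_j(t_j)\diff\ul t=\int_z^ya_k(t)I_{k-1}(t,y)\diff t\,.
\]
For $z\ge y$ set $I_k(z,y)=0$ for all $k\ge0$.

\begin{definition}\label{def: polymer}
A \emph{semi-infinite polymer measure} ending at $(y,1)$ is the law of a real sequence $y=\tau_0>\tau_1>\tau_2>\cdots$ with the following property. For every $k\ge1$, given $(\tau_j)_{j>k}$, the vector $(\tau_1,\ldots,\tau_k)$ has density $\prod_{j\le k}a_j(t_j)/I_k(\tau_{k+1},y)$ on $\{\tau_{k+1}<t_k<\dots<t_1<y\}$. The measure is \emph{$x$-directed} if $\tau_k/k\to-T/x$ almost surely.
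\end{definition}

By \eqref{eq: gap form}, this conditional law is the polymer measure in $\cX$ from $(\tau_{k+1},k+1)$ to $(y,1)$.

Let $x>0$. By \eqref{eq: f asymptotic} and Proposition \ref{prop: uniform}, $f_k(x,t)\to0$ as $t\to-\infty$. So \eqref{eq: recursion} integrates to $f_{k-1}(x,s)=\int_{-\infty}^sa_k(t)f_k(x,t)\diff t$. We let $Q^x_y$ be the law of the Markov chain with $\tau_0=y$ in which $\tau_k$, given $\tau_{k-1}=s$, has density $a_k(t)f_k(x,t)/f_{k-1}(x,s)$ on $t<s$. We write $E^x_y$ for its expectation. Under $Q^x_y$, the vector $(\tau_1,\ldots,\tau_k)$ and the time $\tau_k$ have the respective densities
\begin{equation}\label{eq: densities}
\frac{f_k(x,t_k)}{f_0(x,y)}\prod_{j=1}^ka_j(t_j)\qquad\text{and}\qquad\frac{f_k(x,t)}{f_0(x,y)}\,a_k(t)I_{k-1}(t,y)\,.
\end{equation}
The first formula shows that $Q^x_y$ is a semi-infinite polymer measure. The second shows that changing $x$ is nearly an exponential tilt of $\tau_k$, which leads to the following theorem.

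\begin{theorem}\label{thm: clt}
On $\Omega_0$ the following holds for all $x>0$ and $y\in\R$. Under $Q^x_y$, the variables
\[
S_k:=k^{-1/2}\big(k+x\tau_k/T\big)
\]
converge in law to $N(0,1)$, and $\limsup_kE^x_y\e^{\lambda|S_k|}<\infty$ for every $\lambda>0$. In particular, $Q^x_y$ is $x$-directed.
\end{theorem}

\begin{proof}
Fix $\theta\in\R$ and let $x_k=x(1+\theta k^{-1/2})$, which lies in $[x/2,2x]$ for large $k$. The second density in \eqref{eq: densities} integrates to one in direction $x_k$ as well as in direction $x$. Hence
\[
E^x_y\Big[\frac{f_k(x_k,\tau_k)}{f_k(x,\tau_k)}\Big]=\frac{f_0(x_k,y)}{f_0(x,y)}\longrightarrow1\,.
\]
Since $k+1+|\tau_k|\le C_xk(1+|S_k|)$, Proposition \ref{prop: uniform} gives
\begin{equation}\label{eq: eta along polymer}
|\eta_k(x',\tau_k)|\le C_x\mathfrak C_{[x/2,2x]}\,k^{-1/8}(1+|S_k|)\,,\qquad x'\in[x/2,2x]\,.
\end{equation}
Also $k\log(1+\theta k^{-1/2})=\theta\sqrt k-\theta^2/2+o(1)$. So by \eqref{eq: f asymptotic},
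\[
\log\frac{f_k(x_k,\tau_k)}{f_k(x,\tau_k)}=\theta S_k-\frac{\theta^2}2+\zeta_k\,,\qquad|\zeta_k|\le\varepsilon_k(1+|S_k|)\,,
\]
where $\varepsilon_k\to0$ depends only on $\theta$, $x$ and the environment. Thus $E^x_y\e^{\theta S_k+\zeta_k}\to\e^{\theta^2/2}$ for every $\theta$. Taking $\theta=\pm(\lambda+1)$ gives $\limsup_kE^x_y\e^{\lambda|S_k|}<\infty$. This bound and $|\e^{\zeta}-1|\le|\zeta|\e^{|\zeta|}$ allow us to drop $\zeta_k$. So $E^x_y\e^{\theta S_k}\to\e^{\theta^2/2}$, which proves convergence in law. The probabilities $Q^x_y(|S_k|>k^{1/4})$ are summable by Markov's inequality, and the Borel--Cantelli lemma gives the last claim.
\end{proof}

As a first consequence, we recover the sheet from the line ensemble without taking differences.

\begin{corollary}\label{cor: line to point}
On $\Omega_0$, for all $x>0$ and $y\in\R$,
\[
\cH(x,y)=\frac x2-\frac{x^2}{2T}+\lim_{k\to\infty}\log\Big(\frac{x^k}{k!}\int_{-\infty}^y\exp\Big(\frac{xz}T+\cX_{k+1}(z)+\cX[(z,k)\to(y,1)]\Big)\diff z\Big)\,.
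\]
\end{corollary}

\begin{proof}
By \eqref{eq: gap form}, the integrand equals $\e^{xz/T}Z(0,y)a_k(z)I_{k-1}(z,y)$. By \eqref{eq: f asymptotic} and \eqref{eq: densities}, the argument of the logarithm is therefore $\e^{x^2/2T-x/2}Z(x,y)E^x_y\e^{-\eta_k(x,\tau_k)}$. The expectation tends to one, by \eqref{eq: eta along polymer} and Theorem \ref{thm: clt}.
\end{proof}

\section{Busemann limits}\label{sec: busemann}

We now prove Wu's conjecture. As in \cite{DOV,Wu23}, we trap a distant starting point between semi-infinite paths with slightly smaller and slightly larger directions.

\begin{lemma}\label{lemma: ratio}
On $\Omega_0$, fix $y<y'$ and let $r(x)=f_0(x,y)/f_0(x,y')$. Then $r(x)\to0$ as $x\to\infty$, and
\[
\lim_{k\to\infty}\ \sup_{z<y'}\Big|\frac{I_k(z,y)}{I_k(z,y')}-r\Big(\frac{kT}{y'-z}\Big)\Big|=0\,.
\]
\end{lemma}

\begin{proof}
Let $\rho_k(z)=I_k(z,y)/I_k(z,y')$ for $z<y'$. Then $\rho_0=\mathbf 1_{(-\infty,y)}$, and $\rho_k(z)$ is the average of $\rho_{k-1}$ over $(z,y')$ with weight $a_k\,I_{k-1}(\cdot,y')$. By induction, $\rho_k$ is non-increasing with values in $[0,1]$. By \eqref{eq: densities},
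\[
E^{x'}_{y'}\,\rho_k(\tau_{k+1})=\frac1{f_0(x',y')}\int f_{k+1}(x',t)\,a_{k+1}(t)\,I_k(t,y)\diff t=r(x')\,,\qquad x'>0\,.
\]
Fix $0<x_-<x<x_+$ and let $z_k=y'-kT/x$. By Theorem \ref{thm: clt}, both $Q^{x_-}_{y'}(\tau_{k+1}<z_k)$ and $Q^{x_+}_{y'}(\tau_{k+1}>z_k)$ tend to one. Hence
\[
r(x_+)\le\liminf_k\rho_k(z_k)\le\limsup_k\rho_k(z_k)\le r(x_-)\,.
\]
As $r$ is continuous, the non-increasing functions $x\mapsto\rho_k(y'-kT/x)$ converge pointwise to $r$ on $(0,\infty)$. In particular $r$ is non-increasing. We have $r(0)=1$, and $r(\infty)=0$ by \eqref{eq: omega0}. Monotone functions with values in $[0,1]$ that converge pointwise to such a limit converge uniformly.
\end{proof}

\begin{theorem}[Wu's conjecture]\label{thm: busemann}
Almost surely, the following holds for every $x>0$, every real sequence $(z_k)$ with $z_k/k\to-T/x$, and all $(y,\ell),(y',\ell')\in\R\times\N$:
\[
\lim_{k\to\infty}\Big(\cX[(z_k,k)\to(y',\ell')]-\cX[(z_k,k)\to(y,\ell)]\Big)=\cB^x(y',\ell')-\cB^x(y,\ell)\,.
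\]
For $\ell=\ell'=1$ the limit is $\cH(x,y')-\cH(x,y)$, so \eqref{eq: conjecture} holds.
\end{theorem}

\begin{proof}
We work on $\Omega_0$. For $y>z_k$ and $0\le j<k$, with $k$ large, let
\[
\phi^k_j(y):=\frac{f_0(x,0)}{I_{k-1}(z_k,0)}\exp\Big(\cX_k(z_k)+\cX[(z_k,k)\to(y,j+1)]-\cX_{j+1}(y)\Big)\,.
\]
By \eqref{eq: def B}, it suffices to show that $\phi^k_j(y)\to f_j(x,y)$ for all $j$ and $y$.

By \eqref{eq: gap form}, $\phi_0^k(y)=f_0(x,0)I_{k-1}(z_k,y)/I_{k-1}(z_k,0)$. So the case $j=0$ is Lemma \ref{lemma: ratio}, applied to the points $y$ and $0$ in increasing order. Formula \eqref{eq: gap form} also shows that $(\phi^k_{j-1})'=a_j\phi^k_j$ and that $\phi_j^k$ is non-decreasing. Thus, for $\varepsilon>0$,
\[
\frac{\phi^k_{j-1}(y)-\phi^k_{j-1}(y-\varepsilon)}{\int_{y-\varepsilon}^ya_j}\le\phi_j^k(y)\le\frac{\phi^k_{j-1}(y+\varepsilon)-\phi^k_{j-1}(y)}{\int_y^{y+\varepsilon}a_j}\,.
\]
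Assume the claim for $j-1$, and let $k\to\infty$ and then $\varepsilon\to0$. By \eqref{eq: recursion}, both bounds converge to $f_j(x,y)$. This completes the induction.
\end{proof}

\begin{remark}
By \eqref{eq: def B} and Lemma \ref{lemma: symmetry}, the process $x\mapsto\cB^x(0,\ell)-\cX_\ell(0)$ has the law of $x\mapsto\cX[(0,\ell)\to(x,1)]$. This is the positive temperature form of \cite[Theorem 6.11]{TS}.
\end{remark}

\section{Classification of semi-infinite polymers}\label{sec: classification}

Lemma \ref{lemma: ratio} is uniform over all starting points on a deep line. In this section we use that uniformity to show that there are no semi-infinite polymers besides those already found. The terminology in the next definition follows \cite{VW}.

\begin{definition}
Let $b\in\R\cup\{\infty\}$. An \emph{action} on $(-\infty,b)$ is a sequence of continuous functions $U_\ell:(-\infty,b)\to[0,\infty)$, $\ell\ge1$, such that for all $\ell$ and $y<y'<b$,
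\[
U_\ell(y')=U_\ell(y)\,\e^{\cX_\ell(y')-\cX_\ell(y)}+\int_y^{y'}U_{\ell+1}(t)\,\e^{\cX_\ell(y')-\cX_\ell(t)}\diff t\,.
\]
\end{definition}

In terms of $\phi_k:=\e^{-\cX_{k+1}}U_{k+1}$, the condition is
\begin{equation}\label{eq: action}
\phi_{k-1}\ge0\,,\qquad\phi_{k-1}'=a_k\phi_k\,,\qquad k\ge1\,.
\end{equation}
In particular, an action is determined by $U_1$.

\begin{theorem}\label{thm: actions}
Almost surely, the following holds for every $b\in\R\cup\{\infty\}$. The formula
\begin{equation}\label{eq: representation}
U_\ell(y)=\e^{\cX_\ell(y)}\int_{[0,\infty)}f_{\ell-1}(x,y)\,\mu(\mathrm{d}x)
\end{equation}
is a bijection from the Borel measures $\mu$ on $[0,\infty)$ with $\int Z(x,y)\,\mu(\mathrm{d}x)<\infty$ for all $y<b$ onto the actions on $(-\infty,b)$. Under this bijection, $U_1(y)=\int Z(x,y)\,\mu(\mathrm{d}x)$.
\end{theorem}

\begin{proof}
We work on $\Omega_0$. Given such a $\mu$, put $\phi_k=\int f_k(x,\cdot)\,\mu(\mathrm{d}x)$. These functions are non-decreasing. By \eqref{eq: recursion} and Tonelli's theorem, $\phi_{k-1}(y')=\phi_{k-1}(y)+\int_y^{y'}a_k\phi_k$. As $\phi_0$ is finite on $(-\infty,b)$, so is every $\phi_k$, by induction. Hence \eqref{eq: representation} defines an action.

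For any solution of \eqref{eq: action}, any $y<b$ and $k\ge1$, let $\nu_k^y$ be the image of the measure $\phi_{k+1}(z)a_{k+1}(z)I_k(z,y)\diff z$ on $(-\infty,y)$ under the map $z\mapsto kT/(y-z)$.

\underline{Injectivity}: Suppose that $(\phi_k)$ comes from $\mu$. By \eqref{eq: densities},
\[
\nu_k^y=\int_{(0,\infty)}Q^x_y\Big(\frac{kT}{y-\tau_{k+1}}\in\cdot\Big)f_0(x,y)\,\mu(\mathrm{d}x)\,.
\]
By Theorem \ref{thm: clt} and dominated convergence, $\nu^y_k$ converges weakly to $f_0(x,y)\mu(\mathrm{d}x)$ on $(0,\infty)$. So the action determines $\mu$ on $(0,\infty)$. The value $\phi_0(y)$ then determines $\mu(\{0\})$.

\underline{Surjectivity}: Let $(\phi_k)$ solve \eqref{eq: action}. Each $\phi_k$ is non-decreasing. For $k\ge1$ the function $a_k\phi_k$ is integrable at $-\infty$, so $\phi_k(-\infty)=0$ by \eqref{eq: omega0}. Adding a constant to $\phi_0$ corresponds to adding an atom at $0$ to $\mu$, so we may assume that $\phi_0(-\infty)=0$ too. Integrating \eqref{eq: action} repeatedly then gives
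\[
\phi_0(y)=\int_{-\infty}^y\phi_{k+1}(z)\,a_{k+1}(z)\,I_k(z,y)\diff z\,,\qquad y<b\,,\ k\ge0\,.
\]
Fix $y'<b$. The measures $\nu_k^{y'}$ all have mass $\phi_0(y')$, so a subsequence converges weakly to a measure $\nu$ on $[0,\infty]$. For $y<y'$, write $I_k(z,y)=\rho_k(z)I_k(z,y')$ in the last display and apply Lemma \ref{lemma: ratio}. The function $r$ there is continuous on $[0,\infty]$ and vanishes at $\infty$. Hence
\[
\phi_0(y)=\int_{[0,\infty)}\frac{f_0(x,y)}{f_0(x,y')}\,\nu(\mathrm{d}x)\qquad\text{for all }y<y'\,.
\]
Since an action is determined by its top line, the measure $\nu(\mathrm{d}x)/f_0(x,y')$ on $[0,\infty)$ represents $(\phi_k)$ on $(-\infty,y')$. By injectivity it does not depend on $y'$. It therefore represents $(\phi_k)$ on all of $(-\infty,b)$.
\end{proof}

\begin{corollary}\label{cor: gibbs}
Almost surely, for every $y\in\R$, each semi-infinite polymer measure ending at $(y,1)$ equals $\int Q^x_y\,\kappa(\mathrm{d}x)$ for a unique probability measure $\kappa$ on $(0,\infty)$. In particular, simultaneously for all $x>0$ and $y\in\R$, the measure $Q^x_y$ is the only $x$-directed one.
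\end{corollary}

\begin{proof}
Let $Q$ be such a measure. For $k\ge0$ and $t<y$, set
\[
\phi_k(t):=E_Q\Big[\frac{\mathbf 1\{\tau_{k+1}<t\}}{I_k(\tau_{k+1},y)}\Big]\le\frac1{I_k(t,y)}<\infty\,.
\]
By Definition \ref{def: polymer}, for $k\ge1$ the vector $(\tau_1,\ldots,\tau_k)$ has density $\phi_k(t_k)\prod_{j\le k}a_j(t_j)$. So $\tau_k$ has density $\phi_k\,a_k\,I_{k-1}(\cdot,y)$, and therefore $\phi_{k-1}(t)=\int_{-\infty}^ta_k\phi_k$. Thus $(\phi_k)$ solves \eqref{eq: action} on $(-\infty,y)$.

Let $\mu$ be the measure given by Theorem \ref{thm: actions}. It has no atom at $0$, because $\phi_0(-\infty)=0$. Comparing densities with \eqref{eq: densities} gives $Q=\int Q^x_y\,\kappa(\mathrm{d}x)$ with $\kappa(\mathrm{d}x)=f_0(x,y)\mu(\mathrm{d}x)$. By Theorem \ref{thm: clt}, any such $\kappa$ is the law of $\lim_k(-kT/\tau_k)$ under $Q$. This proves the uniqueness of $\kappa$ and the final assertion.
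\end{proof}

\end{document}
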